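\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\tref}[1]{Theorem~\textup{\ref{#1}}}
\newcommand{\pref}[1]{Proposition~\textup{\ref{#1}}}
\newcommand{\cref}[1]{Corollary~\textup{\ref{#1}}}

\newcommand{\G}{\Gamma}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}

\begin{document}

\title{Counting edges and flags in chiral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cunningham showed that a chiral polytope of rank $n \geq 8$ must have $48(n-2)(n-2)!$ flags or more.
His proof depends on a computer census of regular polytopes. We give a short proof by hand, based on
counting the edges of an $(n-2)$-face. It replaces the constant $48$ by $49$, and by $144-o(1)$ as $n$ grows.
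\end{abstract}

\section{Introduction}

An \emph{abstract polytope} records the incidences among the faces of a polytope and forgets the geometry.
It is \emph{regular} if its flags are all alike, and \emph{chiral} if it has every possible rotation
but no reflection. Regular polytopes can be quite small: for $n \geq 9$, the smallest non-degenerate ones
of rank $n$ have $2 \cdot 4^{n-1}$ flags \cite{smallest-regular}.

Chiral polytopes are much larger. In \cite[Thm.~5.5]{non-flat}, Cunningham proved that in rank $n \geq 8$
they have at least $48(n-2)(n-2)!$ flags. He first uses regular covers to show that certain sections of a
chiral polytope cannot be flat, which accounts for the factorial growth. To reach the stated bound, he
constructs a family of central extensions of simplices, proves an amalgamation theorem for them, and
classifies the smallest non-flat regular polytopes in every rank. The base cases of this classification
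come from computer-generated lists, including Conder's list of regular polytopes with up to 4000 flags.
Finally, he considers three cases, according to whether the facets and vertex-figures are regular or chiral.
We know of no other proof, and the bound is quoted in the same form in \cite{medial}.

Our proof keeps Cunningham's idea that chirality forbids flat sections, which we derive directly from the action
on flags in Section~\ref{restrictions}. We replace all of the remaining steps by one estimate, proved in
Section~\ref{edges}: for $n \geq 8$, an $(n-2)$-face has at least $7(n-2)$ incident vertex-edge pairs.
In Section~\ref{small}, we apply this estimate to the polytope and to its dual, and obtain
\[ 7(n-2) \cdot 7(n-2) \cdot (n-3)! = 49(n-2)(n-2)! \]
flags. We need no covers, classification or computation, and we assume only the standard facts in
Section~\ref{background}.

\section{Background}
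\label{background}

\subsection{Abstract polytopes}

We follow \cite[Secs.~2A, 2B]{arp}. The faces of an $n$-polytope $\calP$ have ranks $-1, \ldots, n$, and those of
ranks $0$, $1$ and $n-1$ are its \emph{vertices}, \emph{edges} and \emph{facets}. Every edge has two distinct ends,
but several edges may have the same ends. For faces $F \leq F'$, the \emph{section} $F'/F$ is the polytope
formed by the faces between them. A face is identified with the section below it. The \emph{dual} $\calP^*$
is obtained by reversing the order. We call a polytope \emph{flat} when each of its facets contains all of its vertices.

A \emph{flag} is a maximal chain. For $0 \leq i \leq n-1$, each flag $\Phi$ is \emph{adjacent} to a unique flag
$\Phi r_i$ that differs from it only in rank $i$. The involutions $r_0, \ldots, r_{n-1}$ generate the
\emph{connection} (or \emph{monodromy}) \emph{group} $G$; see \cite{monodromy}. This group is transitive on flags and
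commutes with all automorphisms, and $r_i r_j = r_j r_i$ when $|i-j| \geq 2$. Put
\[ G_{i,j} = \langle r_i, \ldots, r_j \rangle. \]
By strong flag-connectivity, the orbit $\Phi G_{i,j}$ consists of the flags that agree with $\Phi$
outside the ranks $i, \ldots, j$. A subgroup of $G$ \emph{acts freely} if only its identity fixes a flag.

\subsection{Regular and chiral polytopes}

A polytope is \emph{regular} when its automorphism group is transitive on flags. In that case, given a base flag $\Phi$
with faces $F_i$, the group is generated by the involutions $\rho_i$ with $\Phi \rho_i = \Phi r_i$, and
$\rho_i \rho_j = \rho_j \rho_i$ when $|i-j| \geq 2$. The stabilizer of the faces $F_i$ with $i \in I$ is
$\langle \rho_i \mid i \notin I \rangle$. All sections are regular, and the automorphism group of $F_k$ is
$\langle \rho_0, \ldots, \rho_{k-1} \rangle$.

If $G$ acts freely, then $\calP$ is regular. Indeed, for any flags $\Phi$ and $\Psi$, the map $\Phi g \mapsto \Psi g$
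is then a well-defined bijection that commutes with each $r_i$, and so it comes from an automorphism.
In the same way, if $G_{0,k-1}$ acts freely, then the $k$-faces are regular.

A polytope is \emph{chiral} when its automorphism group has exactly two orbits on flags, and each $r_i$ exchanges them.
The dual of a chiral polytope is chiral.

\section{Restrictions on chiral polytopes}
\label{restrictions}

Throughout this section, $\calP$ is a chiral $n$-polytope, so its connection group $G$ does not act freely.
We begin with a form of the familiar fact that the $(n-2)$-faces of $\calP$ are regular \cite[Prop.~9]{chiral}.

\begin{proposition}
\label{free}
If $g \in G$ fixes a flag and commutes with some $r_i$, then $g = 1$. In particular, $G_{0,n-3}$ and $G_{2,n-1}$ act freely.
\end{proposition}

\begin{proof}
If $g$ fixes $\Phi$, then it also fixes $\Phi r_i$. Every flag is the image of one of these two under an automorphism,
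so $g$ fixes every flag. The two subgroups commute with $r_{n-1}$ and $r_0$, respectively.
\end{proof}

\begin{proposition}
\label{meet}
Suppose that $G_{0,j}$ acts freely, and that $\Phi a = \Phi b$ for some flag $\Phi$, with $a \in G_{0,j}$ and
$b \in G_{i,n-1}$. Then $a \in G_{i,j}$.
\end{proposition}

\begin{proof}
The flag $\Phi a$ agrees with $\Phi$ above rank $j$ and below rank $i$. So $\Phi a = \Phi a'$ for some
$a' \in G_{i,j}$, and freeness gives $a = a'$.
\end{proof}

Next we rule out flat sections. The theorem below is a version of \cite[Thm.~3.1, Cor.~3.3]{non-flat}, and the middle
of its proof expresses in $G$ the way that flatness passes from a section to the whole polytope \cite[Sec.~4E]{arp}.

\begin{theorem}
\label{no-flat}
Let $0 \leq i < j \leq n-1$, and suppose that $G_{0,j}$ and $G_{i+1,n-1}$ act freely. Then no section
between an $(i-1)$-face and a $(j+1)$-face is flat.
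\end{theorem}

\begin{proof}
Suppose that such a section is flat, and let $\Phi$ be a flag through its least and greatest faces.
For $g \in G_{i,j}$, flatness provides a flag in $\Phi G_{i,j}$ that has the $j$-face of $\Phi$ and the $i$-face of $\Phi g$.
Passing through this flag, we find that $\Phi g \in \Phi G_{i,j-1} G_{i+1,j}$. Since $G_{i,j}$ acts freely,
\[ G_{i,j} = G_{i,j-1} G_{i+1,j}. \]

Let $A = G_{0,j-1}$ and $B = G_{i+1,n-1}$. The set $G_{i,j-1}B = G_{i,j}B$ is closed under left multiplication by $r_k$
for $i \leq k \leq j$. The same holds for $k > j$, since then $r_k$ commutes with $G_{i,j-1}$ and lies in $B$.
So this set is $G_{i,n-1}$. Hence $AB = A G_{i,n-1}$ is closed under right multiplication by $r_k$ for $k \geq i$.
The same holds for $k < i$, since then $r_k$ commutes with $B$ and lies in $A$. Therefore $G = AB$.

Now suppose that $g = ab^{-1}$ fixes a flag, where $a \in A$ and $b \in B$. \pref{meet} gives $a \in G_{i+1,j} \leq B$.
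Thus $g \in B$, and so $g = 1$. This means that $G$ acts freely, a contradiction.
\end{proof}

By \pref{free}, the hypothesis holds whenever $i \geq 1$ and $j \leq n-3$, which gives the following.

\begin{corollary}
\label{inner}
If $F$ is a vertex of an $(n-2)$-face $F'$ of $\calP$, then $F'/F$ has no flat section of rank $2$ or more.
\end{corollary}

Taking $i = 0$ and $j = n-2$ instead recovers \cite[Thm.~3.1]{non-flat}, with no assumption of finiteness:
if the facets and vertex-figures of $\calP$ are regular, then the facets are not flat. For in that case, an element of
$G_{0,n-2}$ or $G_{1,n-1}$ that fixes a flag fixes its whole orbit under that subgroup. It therefore fixes two adjacent flags,
and is trivial.

We need one more restriction. Its first half is the known fact that the $2$-faces are not digons
(see \cite[Prop.~5.1]{non-flat}). Its second half says that the $2$-holes do not have length $2$.

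\begin{proposition}
\label{holes}
If $n \geq 4$, then $r_0$ commutes with neither $r_1$ nor $r_1 r_2 r_1$.
\end{proposition}

\begin{proof}
If $r_0$ commuted with $r_1$, then it would be central, and $G$ would act freely by \pref{free}.

Suppose that $r_0$ commutes with $r_1 r_2 r_1$. Then it centralizes the subgroup
\[ N = \langle r_1 r_2 r_1, r_2, r_3, \ldots, r_{n-1} \rangle \leq G_{1,n-1}. \]
Conjugation by $r_1$ permutes these generators, so $N$ is normal and $G = G_{0,1}N$. Let $g = ab^{-1}$ fix a flag $\Phi$,
where $a \in G_{0,1}$ and $b \in N$. Then
\[ \Phi a = \Phi b \qquad \textrm{and} \qquad (\Phi r_0)(r_0 a r_0) = (\Phi r_0) b. \]
By \pref{meet}, both $a$ and $r_0 a r_0$ lie in $\langle r_1 \rangle$. As $r_0$ and $r_1$ do not commute, $a = 1$.
So $g$ commutes with $r_0$, and $g = 1$ by \pref{free}. Again $G$ acts freely, a contradiction.
\end{proof}

\section{Edges of the regular faces}
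\label{edges}

Now let $\calP$ be a finite chiral $n$-polytope with $n \geq 5$, and put $m = n-2$. Let $\Phi$ be a flag with faces $F_i$,
and let $\calK = F_m$. This is a regular polytope, with group $\langle \rho_0, \ldots, \rho_{m-1} \rangle$.
Identifying its flags with $\Phi G_{0,m-1}$, we have
\[ \Phi \rho_{i_1} \cdots \rho_{i_s} = \Phi r_{i_s} \cdots r_{i_1}. \]
It follows that every relation among the $\rho_i$ has even length (since $\calP$ is chiral), and also holds among the $r_i$
(since $G_{0,m-1}$ acts freely).

Write $u = F_0$ and $e = F_1$, and let $u'$ be the other end of $e$. For $2 \leq k \leq m$, let $c_k$ be the number of vertices
joined to $u$ by an edge of $F_k$. Let $E_k$ be the set of edges of $F_k$ with ends $u$ and $u'$, and put $w_k = |E_k|$.
By regularity, each vertex of $F_k$ lies on exactly $c_k w_k$ edges of $F_k$.

\begin{proposition}
\label{growth}
We have $c_2 = 2$ and $w_2 = 1$. For $3 \leq k \leq m$, we have $c_k \geq c_{k-1}$ and $w_k \geq w_{k-1}$, and at least one of
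these inequalities is strict. Consequently, $c_m + w_m \geq m+1$.
\end{proposition}

\begin{proof}
By \pref{holes}, $\rho_0$ and $\rho_1$ do not commute, so the polygon $F_2$ has at least three vertices. This gives the first claim.
The inequalities hold because $F_{k-1} < F_k$. By \cref{inner}, the regular polytope $F_k/u$ is not flat, and so it has
more vertices than its facet $F_{k-1}/u$. In other words, $c_k w_k > c_{k-1} w_{k-1}$.
\end{proof}

This is all we need when $u$ has at least three neighbors. When it has only two, the number of parallel edges grows faster.

\begin{proposition}
\label{two}
If $c_m = 2$, then $w_m \geq 2m-3$.
\end{proposition}

\begin{proof}
Here every $c_k$ is $2$, and so $1 = w_2 < w_3 < \cdots < w_m$. It is enough to show that no two consecutive terms differ by $1$.
Suppose instead that $E_k$ consists of $E_{k-1}$ and one further edge $x$.

Let $H_l$ be the subgroup of $\langle \rho_0, \ldots, \rho_{l-1} \rangle$ that fixes both $u$ and $u'$. By regularity, it is transitive on $E_l$.
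The subgroup $H_{k-1}$ of $H_k$ fixes $x$ and is transitive on the rest of $E_k$, so $H_k$ is $2$-transitive on $E_k$.
Thus the stabilizer of $e$ in $H_k$, which is $\langle \rho_2, \ldots, \rho_{k-1} \rangle$, is transitive on $E_k \setminus \{e\}$.
Now $\rho_0$ commutes with this stabilizer. It fixes $e$, and it fixes $x$ because it preserves both $E_{k-1}$ and $E_k$.
Therefore $\rho_0$ fixes every edge in $E_k$.

Both $\rho_1$ and $\rho_2$ permute the two neighbors of $u$, and $\rho_2$ fixes them. So $\tau = \rho_1 \rho_2 \rho_1$ fixes them too,
and $\tau \in H_k$. In particular, $e\tau \in E_k$ is fixed by $\rho_0$. It follows that $(\tau \rho_0)^2$ fixes both $u$ and $e$.
As it lies in $\langle \rho_0, \rho_1, \rho_2 \rangle$, it is either $1$ or $\rho_2$. The latter would be a relation of odd length.
So $(\tau\rho_0)^2 = 1$, and then $r_0$ commutes with $r_1 r_2 r_1$, contrary to \pref{holes}.
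\end{proof}

\begin{theorem}
\label{pairs}
The number of incident vertex-edge pairs in $\calK$ is at least
\[ D(m) := \min\{\, m(m+1),\ 12(m-2) \,\}. \]
\end{theorem}

\begin{proof}
Write $c = c_m$ and $w = w_m$. There are at least $c+1$ vertices, and hence at least $(c+1)cw$ pairs.
If $c = 2$, then \pref{two} gives at least $6(2m-3) > 12(m-2)$ pairs. If $c > m$, then there are more than $m(m+1)$ pairs.
If $3 \leq c \leq m$, then \pref{growth} gives at least $(c+1)c(m+1-c)$ pairs. The logarithm of this expression is concave in $c$,
so its minimum is attained at $c = 3$ or $c = m$. The values there are $12(m-2)$ and $m(m+1)$.
\end{proof}

\section{Small chiral polytopes}
\label{small}

It remains to count the flags between an edge and an $(n-2)$-face. For this we use the induction from \cite[Prop.~4.5]{non-flat}.

\begin{proposition}
\label{factorial}
Let $k \geq 1$. A $k$-polytope with no flat section of rank $2$ or more has at least $k+1$ vertices and at least $(k+1)!$ flags.
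\end{proposition}

\begin{proof}
This is clear for $k = 1$. For $k \geq 2$, some facet misses a vertex. By induction, that facet has at least $k$ vertices,
and each vertex-figure has at least $k!$ flags. So there are at least $k+1$ vertices and $(k+1) \cdot k!$ flags.
\end{proof}

\begin{theorem}
\label{main}
A chiral polytope of rank $n \geq 5$ has at least $D(n-2)^2 \, (n-3)!$ flags. In particular, if $n \geq 8$, then its number of flags is at least
\[ 49(n-2)(n-2)! > 48(n-2)(n-2)!. \]
\end{theorem}

\begin{proof}
We may assume that the polytope $\calP$ is finite. We choose a flag in three steps.
\begin{enumerate}
\item Choose a vertex and an edge $e$ incident with it. By \tref{pairs}, there are at least $D(n-2)$ choices.
\item Choose an $(n-2)$-face $F > e$ and a facet above $F$. In $\calP^*$, this is an incident vertex-edge pair of the
$(n-2)$-face $e$. By \tref{pairs} applied to $\calP^*$, there are at least $D(n-2)$ choices.
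\item Choose a flag of the $(n-4)$-polytope $F/e$. By \cref{inner} and \pref{factorial}, there are at least $(n-3)!$ choices.
\end{enumerate}
This proves the first bound. For $m \geq 6$, both $m(m+1)$ and $12(m-2)$ are at least $7m$. So for $n \geq 8$,
there are at least $49(n-2)^2 (n-3)! = 49(n-2)(n-2)!$ flags.
\end{proof}

For $n \geq 10$, the first bound equals $144(n-4)^2(n-3)!$, which is asymptotically three times the bound in \cite{non-flat}.
Table~\ref{bounds} compares the two in the lowest ranks where both apply. For $n \leq 7$, the computer-assisted values in
\cite[Sec.~5]{non-flat} remain better than ours.

\begin{table}[h]
\begin{center}
\caption{Lower bounds on the number of flags of a chiral $n$-polytope}
\label{bounds}
\begin{tabular}{c r r}
\hline
$n$ & $48(n-2)(n-2)!$ & \tref{main} \\ \hline
8 & 207360 & 211680 \\
9 & 1693440 & 2257920 \\
10 & 15482880 & 26127360 \\ \hline
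\end{tabular}
\end{center}
\end{table}

\tref{pairs} answers the following question affirmatively for $5 \leq n \leq 10$. A positive answer in every rank would raise
the bound to $(n-1)(n-2)(n-1)!$.

\begin{problem}
Must an $(n-2)$-face of a chiral $n$-polytope have at least as many edges as the $(n-2)$-simplex?
\end{problem}

\end{document}
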